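\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Clos}{\operatorname{Clos}}

\title[Free Boundary $G$-Invariant Minimal Hypersurfaces by Local Moves]
{Free Boundary $G$-Invariant Minimal Hypersurfaces\\ by Min-max over Local Moves}
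\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact Lie group $G$ act isometrically, with cohomogeneity at least $3$, on a compact Riemannian manifold $M^{n+1}$ with boundary, $3\leq n+1\leq 7$.
We give a short proof of T.~Wang's theorem that $M$ contains a smooth, almost properly embedded, $G$-invariant minimal hypersurface with free boundary.
The min-max is taken over finite sequences of invariant sets, each obtained from the preceding one by an arbitrary change in a tube of fixed size.
It produces a locally perimeter minimizing set, apart from at most one small tube, so that no interpolation, pull-tight or replacements are needed.
For trivial $G$, the argument reproves the existence theorem of Li-Zhou.
\end{abstract}

\maketitle

\section{Introduction}

The min-max method of Almgren \cite{Alm} and Pitts \cite{Pitts}, together with the estimates of Schoen-Simon \cite{SS}, yields a smooth embedded minimal hypersurface in every closed Riemannian manifold of dimension $3\leq n+1\leq 7$.
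Other proofs were later given by De Lellis-Tasnady \cite{DT} and, through the Allen-Cahn equation, by Guaraco \cite{Gua}.
The free boundary problem was solved by De Lellis-Ramic \cite{DR} when $\partial M$ is convex, and by Li-Zhou \cite{LZ} in general.
The latter theory has recently been carried to higher dimensions \cite{BLPS}, and an Allen-Cahn construction has been announced in dimensions $3$ and $4$ \cite{DDPS}.

In the presence of a group $G$ of isometries, one asks for a $G$-invariant solution.
For closed manifolds this was studied by Pitts-Rubinstein \cite{PR}, Ketover \cite{Ket}, Liu \cite{Liu}, Wang \cite{Wang1}, and Caju-Gaspar-Marx-Kuo \cite{CGM}.
With a free boundary, the first construction is Ketover's in the three-ball \cite{Ket2}, and the general result is due to Wang.
The purpose of this paper is to give a simpler proof of it.

\begin{theorem}[{Wang \cite[Theorem 1.2]{Wang}}]\label{Thm:main}
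Let $2\leq n\leq 6$, and let $M^{n+1}$ be a smooth compact connected Riemannian manifold with $\partial M\neq\emptyset$.
If a compact Lie group $G$ acts isometrically on $M$ with ${\rm Cohom}(G)\geq 3$, then $M$ contains a nonempty compact hypersurface $\Sigma$, with possibly empty boundary $\partial\Sigma\subset\partial M$, such that
\begin{itemize}
\item[(i)] $g\cdot\Sigma=\Sigma$ for every $g\in G$;
\item[(ii)] $\Sigma$ is smooth and embedded up to $\partial\Sigma$;
\item[(iii)] the mean curvature of $\Sigma$ vanishes;
\item[(iv)] $\Sigma$ is orthogonal to $\partial M$ along $\partial\Sigma$.
\end{itemize}
\end{theorem}

Nothing is assumed about the curvature of $\partial M$, orientability, the connectedness of $G$, or the non-principal orbits.
As in \cite{LZ}\cite{Wang}, the interior of $\Sigma$ may touch $\partial M$, and (iii) holds at such points too.

The proof in \cite{Wang}, which is the only one we know, develops the whole Almgren-Pitts theory for invariant relative cycles.
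It uses discretization and interpolation theorems, an equivariant triangulation, the orbit type stratification and a pull-tight to find an almost minimizing varifold.
The regularity of this varifold is then obtained by constructing replacements and gluing them.
We use none of these steps, and we quote no result from min-max theory.
Our main tools are the regularity of perimeter minimizers, the compactness of stable hypersurfaces, and the theorems of Allard, Gr\"uter-Jost and Simons.
All of them are also used in \cite{Wang}.

The idea is to fix a scale $\de$ and to go from $\emptyset$ to $M$ by finitely many \emph{moves}.
A move changes an invariant set in an arbitrary way near one orbit, within distance $O(\de)$.
In particular, it may change the perimeter by any amount.
This has two consequences.
First, distant moves commute and their effects on the perimeter add up exactly, so the combinatorial argument has no error terms.
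Second, every invariant competitor in a $\de$-tube is only one move away.
Hence the min-max limit, taken with $\de$ fixed, is a set which locally minimizes the perimeter, either everywhere or outside one tube of radius $30\de$.
In the first case the theorem is proved.
In the second case its boundary is stable outside that tube, and we let $\de\to0$ and remove one singular orbit.

Several ingredients are borrowed.
Our descents are a variant of the deformations of Pitts \cite{Pitts}, and Proposition \ref{Prop:minmax} is the Almgren-Pitts combinatorial argument in the two-set form of \cite{CD}\cite{DT}.
Discrete families whose neighboring members differ only in small balls serve as approximations in \cite{Pitts} and in Guth-Liokumovich \cite{GL}.
What we have not found elsewhere is the use of their min-max problem at a fixed scale to obtain regularity.
The averaging of competitors goes back to Fleming and Lawson \cite{Law} and is used in \cite{Wang}.
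Descending along a direction of concavity is an idea of Marques-Neves \cite{MN}.
The removal of the last orbit follows the outline of the final step in \cite{DR}\cite{LZ}\cite{Wang}; a more general removability theorem is contained in \cite{BLPS}.

We treat only Theorem \ref{Thm:main}.
The multi-parameter theory of \cite{Wang}, and its corollaries on infinitely many solutions, are not reproved here.

\subsection{Outline}
Section \ref{Sec:prelim} fixes the notations and states the results we quote.
Moves, chains and the width are introduced in Section \ref{Sec:chains}, and Section \ref{Sec:minmax} contains the min-max argument.
In Section \ref{Sec:regular} we prove the regularity of the resulting sets and deduce Theorem \ref{Thm:main}.

\section{Preliminary}\label{Sec:prelim}

From now on $M$ and $G$ are as in Theorem \ref{Thm:main}.
We rescale so that ${\rm diam}(M)<1$, and regard $M$ as a domain in a Riemannian manifold $\tM$ without boundary; the action need not extend to $\tM$.
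Topological notions are relative to $M$, so open sets and compact supports may meet $\partial M$.
The letters $c,C$ denote positive constants depending only on $M$ and the action, and $dg$ is the Haar probability measure.

\subsection{Basic notations}
Let $d$ be the distance of $M$, with open balls $B_r(p)$. We write
\begin{itemize}
\item $d_G(x,y):=d(x,G\cdot y)$ for the pseudo-distance between orbits;
\item $B^G_r(p):=\{d_G(p,\cdot)<r\}$ for the tube around $G\cdot p$, and $S^G_r(p):=\{d_G(p,\cdot)=r\}$;
\item $\Clos(A)$ and $\partial_{rel}A$ for the closure and the topological boundary of $A$ in $M$.
\end{itemize}

\begin{lemma}\label{Lem:tubes}
Let $p\in M$ and $0<r\leq 1$.
\begin{itemize}
\item[(i)] $B^G_r(p)$ is covered by at most $Cr^{2-n}$ balls of radius $2r$. Hence $\Vol(B^G_r(p))\leq Cr^3$.
\item[(ii)] There is $s\in(r,2r)$ with $\mH^n(S^G_s(p))\leq Cr^2$.
\item[(iii)] For $R\geq r$, a subset of $B^G_R(p)$ whose points have mutual $d_G$-distances at least $r$ has at most $C(R/r)^{n+1}$ elements.
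\end{itemize}
\end{lemma}

\begin{proof}
Let $H$ be a principal isotropy group, so that $\dim(G/H)\leq n-2$.
Every orbit contains a point $q$ fixed by $H$ (\cite[Chapter IV, Theorem 3.1]{Bre} in the interior, and by taking limits on $\partial M$).
The map $gH\mapsto g\cdot q$ from $G/H$ onto the orbit has differential bounded independently of $q$.
So every orbit is covered by $Cr^{2-n}$ balls of radius $r$, which gives (i).
The coarea formula for the $1$-Lipschitz function $d_G(p,\cdot)$ then gives (ii).
For (iii), move each point along its orbit into $B_R(p)$, and note that the balls of radius $r/2$ around the new points are disjoint.
\end{proof}

\subsection{Sets of finite perimeter}
Sets are identified up to null sets.
For a set $E$ of finite perimeter, let $\mu_E$ be the total variation of $D1_E$ in $M\setminus\partial M$, regarded as a measure on $M$, and let $P(E):=\mu_E(M)$.
Thus area in $\partial M$ is not counted.
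Denote by $\C^G$ the class of $G$-invariant sets of finite perimeter, which is closed under $L^1$-limits with bounded perimeter.

We use freely the basic facts in \cite[Chapter 3]{AFP}: compactness, lower semicontinuity, the coarea formula, the relative isoperimetric inequality, and $P(E\cup F)+P(E\cap F)\leq P(E)+P(F)$.
The measure $\mu_E$ is the restriction of $\mH^n$ to the reduced boundary, and in an open set $U$ it depends only on $E\cap U$.
Let $V_E$ be the varifold of the reduced boundary.
By Reshetnyak's theorem \cite[Theorem 2.39]{AFP}, if $E_k\to E$ in $L^1$ and $\mu_{E_k}\to\mu_E$ weakly in $U$, then $V_{E_k}\to V_E$ in $U$.

\subsection{Free boundary minimal hypersurfaces}
Let $U\subset M$ be open.
A \emph{free boundary minimal hypersurface in $U$} is a smooth embedded hypersurface $\Sigma$, closed in $U$, which has zero mean curvature, has $\partial\Sigma\subset\partial M$, and is orthogonal to $\partial M$ along $\partial\Sigma$.
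It is \emph{proper} if $\Sigma\cap\partial M=\partial\Sigma$.
We call $\Sigma$ \emph{stable} if
\begin{equation}\label{Eq:stable}
Q_\Sigma(f):=\int_\Sigma|\nabla f|^2-\big(|A|^2+\Ric(\nu,\nu)\big)f^2-\int_{\partial\Sigma}h(\nu,\nu)f^2\geq0
\quad\text{for all }f\in C^\infty_c(\Sigma).
\end{equation}
Here $A$ and $h$ are the second fundamental forms of $\Sigma$ and $\partial M$, and $f$ need not vanish on $\partial\Sigma$.
The sign of the unit normal $\nu$ plays no role, so we do not ask $\Sigma$ to be two-sided.
A varifold in $M$ is \emph{stationary with free boundary} if its first variation vanishes on all vector fields tangent to $\partial M$.

We quote four results. Recall that $2\leq n\leq6$.

\begin{theorem}[Regularity of minimizers]\label{Thm:minimizer}
Suppose each point of $U$ has an open neighborhood $B$ such that $P(E)\leq P(F)$ whenever $F\sd E\subset\subset B$.
Then $\Sigma=U\cap\spt\mu_E$ is a proper free boundary minimal hypersurface in $U$, and $\mu_E=\mH^n\llcorner\Sigma$ in $U$.
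\end{theorem}

See \cite[\S37]{Simon} for the interior and Gr\"uter \cite{Gru} for the boundary; Riemannian statements are in \cite[Theorem 4.7]{GLWZ} and \cite[Theorem 1.2]{EL}.

\begin{theorem}[Monotonicity and Allard regularity]\label{Thm:allard}\leavevmode
\begin{itemize}
\item[(i)] If an $n$-varifold $V$ is stationary with free boundary in $M$, then $\|V\|(B_r(x))\leq C\|V\|(M)r^n$ for all $x,r$.
For each tangent varifold of $V$, the position vector lies in the tangent plane almost everywhere.
\item[(ii)] Let $V$ be an integral $n$-varifold defined near $p$.
Suppose $V$ is stationary in $\tM$ and has density $1$ at $p$; or $p\in\partial M$, and $V$ is stationary with free boundary in $M$ and has density $1/2$ at $p$.
Then near $p$ the support of $V$ is a smooth minimal hypersurface.
It has no boundary in the first case, and a free boundary through $p$ in the second.
\end{itemize}
\end{theorem}

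Part (i) follows from the monotonicity formulas \cite[\S17, \S40]{Simon} and \cite[Theorem 3.4]{GLZ}.
Part (ii) is \cite{All} and \cite[Theorem 4.13]{GJ}, followed by Schauder theory.

\begin{theorem}[Compactness]\label{Thm:compact}
Let $g_k\to g$ be smoothly converging metrics on an $(n+1)$-manifold $U$ with boundary.
Let $\Sigma_k$ be stable free boundary minimal hypersurfaces in $(U,g_k)$ with locally bounded areas.
Then a subsequence converges locally smoothly, up to the boundary and with finite multiplicity, to a possibly empty stable free boundary minimal hypersurface in $(U,g)$.
\end{theorem}

For a fixed metric this is the consequence of \cite{SS} and \cite[Theorem 1.1]{GLZ} recorded in \cite[Theorem 2.13]{LZ}.
The proof in \cite[Sections 4, 6]{GLZ} is unchanged for converging metrics.
Indeed, unbounded curvature would give, after blowing up and reflecting, a non-flat embedded stable minimal hypersurface in $\R^{n+1}$ with Euclidean area growth.
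Such a hypersurface is automatically two-sided, and is excluded by \cite[Theorem 3]{SS}.
The inequality \eqref{Eq:stable} passes to each component of a smooth limit.

\begin{theorem}[Stable cones]\label{Thm:simons}
Let $3\leq m\leq7$, and let $\Pi\neq\emptyset$ be a dilation invariant stable free boundary minimal hypersurface in $\R^m\setminus\{0\}$ or in $\R^m_+\setminus\{0\}$.
Then $\Clos(\Pi)$ is a hyperplane, or a half-hyperplane orthogonal to $\partial\R^m_+$.
\end{theorem}

In $\R^m$ each component is flat by Simons \cite{Simons}, and there is only one because two hyperplanes meet away from $0$.
In $\R^m_+$, a component which is not proper equals $\partial\R^m_+\setminus\{0\}$ by the maximum principle.
So the union of $\Pi$ and its mirror image is a smooth embedded stable cone (\cite[Lemma 2.6]{GLZ}), and the first case applies to it.

\section{Chains of $G$-invariant sets}\label{Sec:chains}

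\subsection{Cells and moves}
Fix a small $\de>0$ and a maximal set $\{p_1,\dots,p_N\}\subset M$ with mutual $d_G$-distances at least $\de$.
The tubes $B^G_\de(p_j)$ cover $M$.
Choose $s_j\in(\de,2\de)$ by Lemma \ref{Lem:tubes}(ii), and define the \emph{cells}
\[
D_j:=B^G_{s_j}(p_j)\setminus\bigcup_{i<j}\{d_G(p_i,\cdot)\leq s_i\}.
\]
They are disjoint invariant open sets of $d_G$-diameter at most $4\de$.
They cover $M$ up to a null set, so their closures cover $M$.
By Lemma \ref{Lem:tubes}(iii), $\partial_{rel}D_j$ is contained in the union of at most $C$ of the sets $S^G_{s_i}(p_i)$. Hence
\begin{equation}\label{Eq:walls}
\mH^n(\partial_{rel}D_j)\leq C\de^2.
\end{equation}

\begin{definition}
Two sets $E,F\in\C^G$ \emph{differ by a move} if $E\sd F$ is contained in a union of cells, this union having $d_G$-diameter at most $12\de$.
A \emph{chain} is a finite sequence $E_0,\dots,E_q$ in $\C^G$ whose consecutive terms differ by a move, and its \emph{height} is $\max_iP(E_i)$.
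The \emph{width} $W=W_\de$ is the infimum of the heights of all chains from $\emptyset$ to $M$.
\end{definition}

The cells meeting $B^G_{2\de}(p)$ lie in $B^G_{6\de}(p)$.
Therefore \emph{every invariant change inside a tube of radius $2\de$ is a move}.

\begin{lemma}\label{Lem:width}
For all small $\de$ we have $c\leq W_\de\leq C$.
\end{lemma}

\begin{proof}
A move changes the volume by at most $C\de^3\leq\frac13\Vol(M)$.
So every chain from $\emptyset$ to $M$ has a term with volume between $\frac13\Vol(M)$ and $\frac23\Vol(M)$, and the relative isoperimetric inequality gives $W\geq c$.

Let $w(r)$ be the infimum of the numbers $b$ such that, for every $p$, some chain of height at most $b$ goes from $\emptyset$ to a set containing $B^G_r(p)$.
For $r\leq\de$, one move and Lemma \ref{Lem:tubes}(ii) give $w(r)\leq C\de^2$.
For $\de<r\leq1$, Lemma \ref{Lem:tubes} lets us cover $B^G_r(p)$ by at most $C$ tubes $T_i$ with radii in $(r/4,r/2)$ and $P(T_i)\leq Cr^2$.
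As $F$ runs through a chain from $\emptyset$ to a set containing $T_i$, the sets
\[
T_1\cup\dots\cup T_{i-1}\cup(T_i\cap F)
\]
form a chain from $T_1\cup\dots\cup T_{i-1}$ to $T_1\cup\dots\cup T_i$, with perimeters at most $P(F)+Cr^2$.
Concatenating these chains gives $w(r)\leq w(r/2)+Cr^2$.
Summing over dyadic $r$, we get $W=w(1)\leq C$.
\end{proof}

\subsection{No concentration of perimeter}
In place of a pull-tight, we empty the cells that carry too much perimeter.

\begin{lemma}\label{Lem:trim}
Given a chain from $\emptyset$ to $M$, there is another one, of no greater height, all of whose terms $E$ satisfy
\begin{equation}\label{Eq:noconc}
\mu_E(B^G_{32\de}(x))\leq C\de^2\quad\text{for all }x\in M.
\end{equation}
\end{lemma}

\begin{proof}
For $E\in\C^G$, let $J$ be the set of $j$ with $\mu_E(D_j)>\mH^n(\partial_{rel}D_j)$, and put $E^\flat:=E\setminus\bigcup_{j\in J}D_j$. Then
\[
P(E^\flat)\leq\mu_E\Big(M\setminus\bigcup_{j\in J}\Clos(D_j)\Big)+\sum_{j\in J}\mH^n(\partial_{rel}D_j)\leq P(E).
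\]
Moreover $\mu_{E^\flat}(\Clos(D_j))\leq2\mH^n(\partial_{rel}D_j)$ for every $j$.
So $E^\flat$ satisfies \eqref{Eq:noconc}, by \eqref{Eq:walls} and Lemma \ref{Lem:tubes}(iii).
Since $E^\flat\cap D_j$ depends only on $E\cap D_j$, the map $E\mapsto E^\flat$ takes chains to chains.
It fixes $\emptyset$ and $M$.
\end{proof}

\section{The min-max construction at a fixed scale}\label{Sec:minmax}

\begin{definition}
Let $U$ be an invariant open set and $\ep>0$.
An \emph{$\ep$-descent of $E$ in $U$} is a chain $E=E_0,\dots,E_q$ such that
\[
E_i\sd E\subset U\ \text{ and }\ P(E_i)\leq P(E)+\ep\ \text{ for all }i,\qquad P(E_q)\leq P(E)-3\ep.
\]
We call $E_q$ its \emph{end}.
\end{definition}

Such a descent can be \emph{transplanted} to any $E'\in\C^G$ that agrees with $E$ in a neighborhood of $\Clos(U)$.
Namely, the sets $E_i':=(E_i\cap U)\cup(E'\setminus U)$ form a chain with the same moves, and by the locality of perimeter
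\begin{equation}\label{Eq:transplant}
P(E'_i)-P(E')=P(E_i)-P(E),\qquad E_i'\sd E_i=E'\sd E.
\end{equation}
In particular, they form an $\ep$-descent of $E'$ in $U$.

For $1\leq j\leq N$, put
\[
I_j:=B^G_\de(p_j),\qquad O_j:=\{d_G(p_j,\cdot)>30\de\}.
\]
Call two sets \emph{far apart} if their $d_G$-distance is at least $13\de$.
We will use two observations.
\begin{itemize}
\item[(a)] If two sets are far apart, then any move takes place at positive distance from at least one of them.
\item[(b)] $I_i$ is far apart from $I_j$ if $d_G(p_i,p_j)\geq15\de$, and from $O_j$ otherwise. In particular, $I_j$ and $O_j$ are far apart.
\end{itemize}

\begin{proposition}\label{Prop:minmax}
For $0<\ep<W/2$, there is $E\in\C^G$ satisfying \eqref{Eq:noconc} and $W-2\ep\leq P(E)\leq W+\ep$, such that either
\begin{itemize}
\item[(i)] for every $j$, $E$ has no $\ep$-descent in $I_j$; or
\item[(ii)] for some $j$, $E$ has no $\ep$-descent in $O_j$.
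\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{Lem:trim}, take a chain from $\emptyset$ to $M$ of height at most $W+\ep$ whose terms satisfy \eqref{Eq:noconc}.
Call a term \emph{high} if its perimeter is at least $W-2\ep$, and \emph{low} otherwise.
Suppose no high term satisfies (i) or (ii).
Then for each high term we can choose an index $j$ and two $\ep$-descents, one in $I_j$ and one in $O_j$.
Their ends have perimeter at most $W-2\ep$.
Write $F\sim F'$ if a chain of height at most $W-\ep$ joins $F$ to $F'$.

\begin{claim}\label{Claim:1}
Let $E,E'$ be equal or consecutive terms.
If they have $\ep$-descents in far apart sets $U,U'$, with ends $F,F'$, then $F\sim F'$.
\end{claim}

By (a) and symmetry, we may assume $E=E'$ near $\Clos(U)$.
Transplant the first descent to $E'$, and let $F_1$ be its end.
By \eqref{Eq:transplant}, $F_1$ differs from $F$ by a move and $P(F_1)\leq W-2\ep$, so $F\sim F_1$.
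Now transplant the second descent to $F_1$, and the first descent to $F'$.
Both chains have height at most $W-2\ep+\ep$.
Both end at the set which equals $F$ in $U$, $F'$ in $U'$, and $E'$ elsewhere.
Thus $F_1\sim F'$.

\begin{claim}\label{Claim:2}
If a low term $E$ is next to a high term $E'$, then $E\sim F'$ for one of the two ends $F'$ chosen for $E'$.
\end{claim}

By (a), one of the two descents of $E'$ can be transplanted to $E$.
The resulting chain has height at most $P(E)+\ep<W-\ep$, and its end differs from the original end by a move.

\medskip
By (b) and Claim \ref{Claim:1}, the two ends of a high term are equivalent under $\sim$ to each other, and to the ends of any neighboring high term.
By Claim \ref{Claim:2}, they are equivalent to any neighboring low term.
Neighboring low terms are clearly equivalent.
Since $\emptyset$ and $M$ are low, following the chain gives $\emptyset\sim M$.
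This contradicts the definition of $W$.
\end{proof}

\section{Regularity of the min-max sets}\label{Sec:regular}

We say that $E$ is \emph{regular and stable in $U$} if $\Sigma=U\cap\spt\mu_E$ is a proper stable free boundary minimal hypersurface in $U$, and $\mu_E=\mH^n\llcorner\Sigma$ in $U$.
Theorem \ref{Thm:main} will follow from the next two results.

\begin{theorem}[Regularity at a fixed scale]\label{Thm:fixed}
For every small $\de$, there is $E\in\C^G$ satisfying \eqref{Eq:noconc} and $c\leq P(E)\leq C$, such that either
\begin{itemize}
\item[(i)] $\spt\mu_E$ is a free boundary minimal hypersurface in $M$; or
\item[(ii)] $E$ is regular and stable in $\{d_G(p,\cdot)>30\de\}$ for some $p\in M$.
\end{itemize}
\end{theorem}

\begin{proposition}[Removal of an orbit]\label{Prop:remove}
Let $\Sigma$ be an invariant stable free boundary minimal hypersurface in $M\setminus G\cdot p$, with $\mH^n(\Sigma\cap B_r(x))\leq Cr^n$ for all $x\in M$, $r>0$.
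Then $\Clos(\Sigma)$ is a free boundary minimal hypersurface in $M$.
\end{proposition}

\subsection{Limits of sets without descents}
In this subsection $\de$ remains fixed.

\begin{lemma}\label{Lem:limit}
Let $E_k\in\C^G$ have bounded perimeters and converge to $E$ in $L^1$.
Suppose $E_k$ has no $\ep_k$-descent in an invariant open set $U$, where $\ep_k\to0$.
Then $\mu_{E_k}\to\mu_E$ weakly in $U$, and $E$ is regular and stable in $U$.
\end{lemma}

\begin{proof}
{\bf Step 1.} \emph{Convergence and regularity.}
Let $B\subset U$ be a tube of radius at most $2\de$.
Let $F$ be a set of finite perimeter, not necessarily invariant, with $F\sd E\subset\subset B$.
Take $\chi\in C^\infty_c(B;[0,1])$ with $\chi=1$ on $F\sd E$, and put
\[
v_k:=\chi1_F+(1-\chi)1_{E_k},\qquad u_k:=\int_Gv_k\circ g\,dg.
\]
Averaging does not increase the total variation.
By the coarea formula, there is thus a level $t_k\in(0,1)$ such that $F_k:=\{u_k>t_k\}$ satisfies
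\[
P(F_k)\leq\int|Dv_k|\leq\int\chi\,d\mu_F+\int(1-\chi)\,d\mu_{E_k}+\int_{F\sd E_k}|\nabla\chi|.
\]
The last term tends to $0$, because $\nabla\chi=0$ on $F\sd E$.
The set $F_k$ is invariant and equals $E_k$ outside $B$, so it differs from $E_k$ by a move.
Since this move is not an $\ep_k$-descent, $P(F_k)>P(E_k)-3\ep_k$.
Together with lower semicontinuity, this gives
\[
\int\chi\,d\mu_E\leq\liminf_{k\to\infty}\int\chi\,d\mu_{E_k}\leq\limsup_{k\to\infty}\int\chi\,d\mu_{E_k}\leq\int\chi\,d\mu_F.
\]
Taking $F=E$ and $\chi$ arbitrary, we get $\mu_{E_k}\to\mu_E$ in $B$, and hence in $U$.
Taking $F$ arbitrary and $\chi=1$ near $\Clos(F\sd E)$, we get $P(E)\leq P(F)$.
So Theorem \ref{Thm:minimizer} applies to $\Sigma:=U\cap\spt\mu_E$.
The outer unit normal $\nu$ of $E$ along $\Sigma$ is invariant.

{\bf Step 2.} \emph{Stability.}
Suppose $Q_\Sigma(f)<0$ for some $f\in C_c^\infty(\Sigma)$.
For $\tau>0$, consider the invariant functions
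\[
f_\tau:=\Big(\tau^2+\int_G(f\circ g)^2dg\Big)^{1/2}-\tau\ \in C^\infty_c(\Sigma).
\]
By Cauchy-Schwarz, $|\nabla f_\tau|^2\leq\int_G|\nabla(f\circ g)|^2dg$.
Also $f_\tau^2\to\int_G(f\circ g)^2dg$ uniformly as $\tau\to0$.
Hence $\limsup_{\tau\to0}Q_\Sigma(f_\tau)\leq Q_\Sigma(f)$, and we may assume that $f$ is invariant.
As $\Sigma$ is proper, $f\nu$ extends to a vector field $X$ tangent to $\partial M$ with compact support in $U$.
After averaging, $X$ is invariant.

Let $\{\chi_j\}$ be an invariant partition of unity subordinate to $\{I_j\}$, and let $\phi^j_t$ be the flow of $\chi_jX$.
For $s\in\R^N$, define
\[
\Phi_s:=\phi^1_{s_1}\circ\dots\circ\phi^N_{s_N}.
\]
These are equivariant diffeomorphisms of $M$, equal to the identity outside $\spt X$.
Changing the coordinate $s_j$ alters $\Phi_s(E_k)$ only inside $\phi^1_{s_1}\circ\dots\circ\phi^{j-1}_{s_{j-1}}(I_j)$.
For $s$ in a small cube $[-t_0,t_0]^N$, this set lies in $B^G_{2\de}(p_j)$, so the change is a move.

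Let $a_k(t):=P(\Phi_{(t,\dots,t)}(E_k))$ and $a(t):=P(\Phi_{(t,\dots,t)}(E))$.
This variation has initial velocity $X$, and $\Sigma$ is stationary, so $a''(0)=Q_\Sigma(f)<0$.
By Step 1 and Reshetnyak's theorem, $V_{E_k}\to V_E$ in $U$.
The area formula then shows that $a_k''(0)\to a''(0)$, and that $|a_k'''|$ is bounded on $[-t_0,t_0]$ independently of $k$.
After decreasing $t_0$, there is thus $\kappa>0$ with $a_k''\leq-\kappa$ on $[-t_0,t_0]$ for all large $k$.
Therefore, as $t$ goes from $0$ to one of $\pm t_0$, the function $a_k$ decreases monotonically, by at least $\kappa t_0^2/2$.

Follow the corresponding diagonal segment of the cube by a fine staircase, changing one coordinate at a time.
Since $s\mapsto P(\Phi_s(E_k))$ is continuous, this gives a chain of height at most $P(E_k)+\ep_k$.
It is an $\ep_k$-descent in $U$ as soon as $3\ep_k\leq\kappa t_0^2/2$, a contradiction.
\end{proof}

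\begin{proof}[Proof of Theorem \ref{Thm:fixed}]
Let $E_k$ be given by Proposition \ref{Prop:minmax} with $\ep_k\to0$.
After passing to a subsequence, $E_k\to E$ in $L^1$, and either all $E_k$ satisfy (i) of that proposition, or all satisfy (ii) with the same $j$.
By lower semicontinuity, $E$ satisfies \eqref{Eq:noconc} and $P(E)\leq W$.

In the first case, apply Lemma \ref{Lem:limit} in each $I_j$.
These tubes cover $M$, so (i) holds and $P(E)=W$.
In the second case, apply it in $O_j$.
Then (ii) holds, and by \eqref{Eq:noconc}
\[
P(E)\geq\limsup_{k\to\infty}\mu_{E_k}\big(M\setminus B^G_{32\de}(p_j)\big)\geq W-C\de^2.
\]
Lemma \ref{Lem:width} gives the bounds on $P(E)$ in both cases.
\end{proof}

\subsection{Tangent cones at an orbit}

\begin{proof}[Proof of Proposition \ref{Prop:remove}]
By Lemma \ref{Lem:tubes}(i), $\mH^n(\Sigma\cap B^G_r(p))\leq Cr^2$.
Cutting off a test vector field at distance $r$ from $G\cdot p$ therefore changes the first variation by $O(r)$.
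Hence $\Sigma$ is stationary with free boundary in all of $M$.
By invariance, it is enough to study $\Sigma$ near $p$.

{\bf Step 1.} \emph{Blow-ups are flat.}
Let $l:=\dim(G\cdot p)$ and $m:=n+1-l$, so that $3\leq m\leq7$.
Choose $\xi_1,\dots,\xi_l$ in the Lie algebra of $G$ inducing an orthonormal basis of $T_p(G\cdot p)$.
Choose an embedding $\iota$ of a small ball of $\R^m$ into $M$, with $\iota(0)=p$ and $d\iota_0$ an isometry onto the normal space of the orbit.
If $p\in\partial M$, use instead a half-ball whose flat side is mapped into $\partial M$.
Then
\[
(y,z)\mapsto\exp\Big(\sum_iy_i\xi_i\Big)\cdot\iota(z),\qquad y\in\R^l,\quad z\in\R^m\text{ or }\R^m_+,
\]
gives coordinates near $p$, and the metric is Euclidean at the origin.
In these coordinates the orbit is $L:=\{z=0\}$, and invariant sets are independent of $y$.
So $\Sigma=Y\times\Gamma$, where $Y\subset\R^l$ is a ball and $\Gamma$ is a smooth hypersurface in a punctured ball or half-ball.

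Let $\lambda_i\to\infty$.
By Theorem \ref{Thm:compact}, a subsequence of $\lambda_i\Sigma$ converges smoothly away from $L$ to a stable free boundary minimal hypersurface $\R^l\times\Pi$ for the Euclidean metric.
It is dilation invariant by Theorem \ref{Thm:allard}(i).
Testing \eqref{Eq:stable} with $\zeta(y/R)f(z)$, where $\zeta$ is a cut-off function, and letting $R\to\infty$ shows that $\Pi$ is stable.
By Theorem \ref{Thm:simons}, $\Pi$ is empty, a punctured hyperplane, or a punctured half-hyperplane orthogonal to $\partial\R^m_+$.

{\bf Step 2.} \emph{Each sheet extends smoothly.}
The restrictions of $|z|$ to $\Gamma$ and to $\partial\Gamma$ have no critical points near $0$.
Indeed, critical points $z_i\to0$ would contradict Step 1 with $\lambda_i=1/|z_i|$.
So for small $\sigma$, the proper map $|z|:\Gamma\cap\{|z|<\sigma\}\to(0,\sigma)$ is a trivial fibration.
Its domain has finitely many components $\Gamma_1,\dots,\Gamma_q$, and each of them meets every sphere $\{|z|=t\}$, $0<t<\sigma$, in a nonempty connected set.
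If $q=0$, then $p\notin\Clos(\Sigma)$ and we are done.

Otherwise, fix one convergent blow-up sequence, with limit $\Pi\neq\emptyset$.
For large $i$, the intersection of $\lambda_i\Gamma_j$ with the unit sphere is a connected covering of the equator, or half-equator, cut out by $\Pi$.
Since it is embedded, its sheets are ordered by their height over $\Pi$, so there is only one.
By the area bound, no mass accumulates on $L$.
Thus $\Sigma_j:=Y\times\Gamma_j$ has the tangent varifold $T:=\R^l\times\Clos(\Pi)$ at $p$, with multiplicity one.

If $T$ is a hyperplane, which includes the case $T=T_p\partial M$, then the fibers of $\Gamma_j$ have no boundary.
So $\Sigma_j$ has no boundary, and the cut-off argument above shows that it is stationary in $\tM$ near $p$, with density $1$.
If $T$ is a half-hyperplane, the same argument shows that $\Sigma_j$ is stationary with free boundary near $p$, with density $1/2$.
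In both cases, Theorem \ref{Thm:allard}(ii) shows that $\Clos(\Sigma_j)$ is a free boundary minimal hypersurface near $p$.
There it is the graph of a smooth function $u_j$ on a disk or half-disk of $T$, with $u_j(0)=0$ and $Du_j(0)=0$.

{\bf Step 3.} \emph{There is only one sheet.}
Suppose $q\geq2$.
The function $u_1-u_2$ has no zero outside $L$, and $L$ has codimension $m-1\geq2$ in $T$.
So we may assume $u_1-u_2>0$ outside $L$.
This difference solves a linear elliptic equation, and it vanishes at $0$ together with its gradient.
That contradicts the strong maximum principle if $T$ is a hyperplane, and Hopf's boundary point lemma otherwise.
Hence $q=1$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Apply Theorem \ref{Thm:fixed} at scales $\de_k\to0$, and call the resulting sets $E_k$.
If alternative (i) holds for some $k$, then $\spt\mu_{E_k}$ is the required hypersurface.
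So assume that (ii) holds for all $k$, with centers $x_k$.
After passing to a subsequence, $x_k\to p$ and $V_{E_k}\to V$, where $V$ is invariant and $c\leq\|V\|(M)\leq C$.

Let $X$ be a vector field tangent to $\partial M$.
Take $\eta_k\in C_c^\infty(B^G_{32\de_k}(x_k);[0,1])$ with $\eta_k=1$ on $B^G_{31\de_k}(x_k)$ and $|\nabla\eta_k|\leq C/\de_k$.
The first variation of $V_{E_k}$ vanishes on $(1-\eta_k)X$, so \eqref{Eq:noconc} gives
\[
\Big|\int\Div_SX\,dV_{E_k}\Big|=\Big|\int\Div_S(\eta_kX)\,dV_{E_k}\Big|\leq C\de_k^{-1}\cdot\de_k^2\,\|X\|_{C^1}\to0.
\]
Thus $V$ is stationary with free boundary, and $\|V\|(B_r(x))\leq Cr^n$ by Theorem \ref{Thm:allard}(i).
As $\dim(G\cdot p)\leq n-2$, it follows that $\|V\|(G\cdot p)=0$.
Hence the invariant set $\Sigma:=\spt\|V\|\setminus G\cdot p$ is nonempty.

For every $r>0$, the sets $E_k$ are eventually regular and stable in $\{d_G(p,\cdot)>r\}$.
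By Theorem \ref{Thm:compact}, $\Sigma$ is a stable free boundary minimal hypersurface in $M\setminus G\cdot p$, and $\mH^n\llcorner\Sigma\leq\|V\|$.
By Proposition \ref{Prop:remove}, $\Clos(\Sigma)$ satisfies (i)--(iv).
\end{proof}

\end{document}
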